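\documentclass[reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\de}{\partial}
\newcommand{\deb}{\bar\partial}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\K}{K\"{a}hler}
\newcommand{\W}{\Omega}
\newcommand{\mc}{{\mathcal C}}
\newcommand{\me}{{\mathcal E}}
\newcommand{\mP}{{\mathcal P}}
\newcommand{\fs}{{\mathfrak s}}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem*{theorA}{Theorem A}
\newtheorem*{theorB}{Theorem B}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Algebraic curves and rigidity of holomorphic isometries]
{Algebraic curves and the rigidity of holomorphic isometries into
homogeneous K\"{a}hler manifolds}
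\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of two theorems of Loi and Mossa. The first says that a
\K-Ricci soliton induced by the product of a generalized flag manifold and a
homogeneous bounded domain is \K-Einstein. The second says that, among a flat
space, a generalized flag manifold and a homogeneous bounded domain, none shares
a \K\ submanifold with the product of the other two. We replace the given germ of
holomorphic map by an algebraic curve in its Zariski closure. Both theorems then
follow because holomorphic functions on a compact Riemann surface are constant.
The proof applies directly to all generalized flag manifolds.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Since the work of Calabi \cite{Cal} it has been known that a holomorphic
isometry, that is, a holomorphic map $\varphi:(M,g)\to(M',g')$ with
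$\varphi^*g'=g$, imposes strong restrictions on $g$ when the target is
homogeneous. Two kinds of restriction concern us here.

The first regards canonical metrics. A \emph{\K-Ricci soliton} (KRS) is a pair
$(g,X)$, where $g$ is a \K\ metric and $X$ is the real part of a holomorphic
vector field, such that
\begin{equation}\label{krs}
\operatorname{Ric}_g=\lambda g+L_Xg
\end{equation}
for some $\lambda\in\R$. It is \emph{trivial} if $g$ is \K-Einstein (KE). One asks
which targets induce only trivial solitons. This is the case for finite
dimensional complex space forms \cite{LM1}.

The second regards common submanifolds. Following Di Scala and Loi \cite{DL}, two
\K\ manifolds are called \emph{relatives} if some \K\ manifold of positive
dimension admits a holomorphic isometry into each of them. Umehara \cite{Um}
showed that complex space forms whose curvatures have different signs are not
relatives. His theorem was extended in \cite{DL,HY,CDY,CH}. For a
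\emph{homogeneous bounded domain}, meaning a bounded domain with any \K\ metric
whose holomorphic isometries act transitively, the following results are known.

\begin{theorA}[Loi--Mossa \cite{LM2}]
A homogeneous bounded domain induces only trivial KRS, and it is not relative to
a definite or indefinite complex Euclidean space.
\end{theorA}

\begin{theorB}[Mossa \cite{Mos}]
A homogeneous bounded domain is not relative to $\CP^N$ with the Fubini--Study
metric.
\end{theorB}

Loi and Mossa \cite{LM3} generalized these results to products involving a
\emph{generalized flag manifold}, that is, a compact simply connected homogeneous
\K\ manifold. The purpose of this paper is to give a simpler proof of their two
main theorems, which we state in the following form.

\begin{theor}\label{main1}
Let $\mc$ be a generalized flag manifold and $\W$ a homogeneous bounded domain.
If $(g,X)$ is a KRS on $M$ and there is a holomorphic isometry
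$(M,g)\to\mc\times\W$, then $L_Xg=0$. In particular $g$ is KE.
\end{theor}

\begin{theor}\label{main2}
Let $\mc$ and $\W$ be as above, and let $\me$ be a definite or indefinite flat
\K\ manifold. In each of the following pairs the two manifolds are not relatives:
\begin{itemize}
\item[(i)] $\me$ and $\mc\times\W$;
\item[(ii)] $\mc$ and $\me\times\W$;
\item[(iii)] $\W$ and $\me\times\mc$.
\end{itemize}
\end{theor}

All products carry the product metric, and a factor is allowed to be a point.
Thus Theorems A and B are special cases. Neither is used below.

\begin{remark}
In \cite{LM3} the manifold $\mc$ is assumed to be \emph{special}: either it is of
classical type, or a multiple of its \K\ form is integral. Loi, Mossa and Zuddas
\cite{LMZ} removed this assumption by embedding an arbitrary flag manifold in a
classical one and then applying \cite{LM3}. (They also treat weak relatives, which
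we do not discuss.) So the statements above are known, and our contribution is the
proof.
\end{remark}

The argument of \cite{LM3} rests on two transcendence theorems for Nash algebraic
functions, \cite[Theorem 2.1]{LM2} and \cite[Theorem 2.2]{LM3}. The second is used
to separate $\mc$ from $\W$. Together with an analysis of the $\mathbb Q$-linear
relations among the coefficients of the two potentials, it allows one to change
both metrics until that of $\mc$ is projectively induced, and then Theorem B
applies.

We use a single observation instead (Lemma \ref{curve}): the identity between
potentials satisfied by a holomorphic germ is also satisfied by algebraic curves
in its Zariski closure. Such a curve is parametrized by a compact Riemann surface
$\Sigma$. Comparing orders of poles on $\Sigma$ disposes of the solitonic vector
field and of the flat factor. If $\mc$ and $\W$ were relatives, the compactness of
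$\mc$ and the completeness of $\W$ would give a nonconstant holomorphic map
$\Sigma\to\W$, which is absurd. Nash functions are not needed, and the arithmetic
nature of the coefficients plays no role.

Several ingredients come from earlier work. Polarization and the diastasis are due
to Calabi \cite{Cal}. Lemma \ref{curve} is a geometric form of the transcendence
basis argument of Huang and Yuan \cite{HY}, on which \cite{CDY,LM1,LM2,LM3} are
based. The comparison between poles and logarithms also occurs in these papers,
and Theorem \ref{separation} is a variant of \cite[Theorem 2.1]{LM2}. Cutting out
algebraic sets by a polarized identity, and controlling the extended map by
completeness, are ideas found in Mok's work on Bergman metrics \cite{Mok}.

Section \ref{seccurves} contains the lemma and its two consequences, and makes no
use of homogeneity. In Section \ref{secproofs} we derive the form of the
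potentials of $\mc$ and $\W$ from classical structure theory and prove Theorems
\ref{main1} and \ref{main2}.

\section{Logarithmic potentials and algebraic curves}\label{seccurves}

A \emph{potential} of a $(1,1)$-form $\omega$ is a real function $\Phi$ with
$\omega=i\de\deb\Phi$.

\begin{defin}
A function on an open subset of $\C^N$ is \emph{rational} if it is a quotient of
polynomials in $x$ and $\bar x$ whose denominator has no zeros there. It is
\emph{logarithmic} if it is a finite sum $\sum_j c_j\log R_j$, where the $c_j$ are
arbitrary real numbers and the $R_j$ are positive rational functions.
\end{defin}

Consider, near a point $p\in\C^N$, the sum
\begin{equation}\label{phi}
\Phi=R+\sum_{j=1}^s c_j\log R_j
\end{equation}
of a real rational function and a logarithmic one. We polarize by replacing
$\bar x$ with an independent variable $\bar y$. Fix a ball $B$ centered at $p$, so
small that for $x,y\in B$ none of the denominators and none of the
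$R_j(x,\bar y)$ vanish. Then $\Phi(x,\bar y)$ is defined for $x,y\in B$, and so is
the polarized diastasis
\[
D(x,\bar y)=\Phi(x,\bar y)-\Phi(x,\bar p)-\Phi(p,\bar y)+\Phi(p,\bar p).
\]
Since $\Phi$ is real, $\ov{D(x,\bar y)}=D(y,\bar x)$. Let $U\subset\C^n$ be a ball
centered at $0$, and let $f:U\to B$ be a holomorphic map with $f(0)=p$.

\begin{lem}\label{curve}
Suppose that $\Phi\circ f$ is pluriharmonic, and let $q\in f(U)$. Then there are a
compact connected Riemann surface $\Sigma$, an $N$-tuple $h$ of meromorphic
functions on $\Sigma$, and points $a,b\in\Sigma$ with $h(a)=p$ and $h(b)=q$, such
that
\begin{itemize}
\item[(1)] $D(h(t),\bar q)=0$ for all $t$ near $a$;
\item[(2)] $\Phi\circ h$ is harmonic near $a$.
\end{itemize}
\end{lem}

\begin{proof}
Let $V\subset\C^N$ be the Zariski closure of $f(U)$. It is irreducible, because
the holomorphic functions on $U$ form an integral domain. Any two distinct points
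of an irreducible variety lie on an irreducible algebraic curve contained in it
\cite[\S 6, Lemma]{Mum}. Take such a curve through $p$ and $q$ and normalize its
projective closure. This gives $\Sigma$, $h$, $a$ and $b$, where $h$ takes values
in $V$ away from its poles. (If $q=p$, take $h$ constant.)

For holomorphic germs $k,l$ into $\C^N$ which send their base points to $p$, write
$k\perp l$ if $D(k(z),\ov{l(w)})\equiv0$ in the independent variables $z,w$. This
relation is symmetric. The series $D(k(z),\ov{k(z)})$ consists of the mixed terms
in the Taylor series of $\Phi\circ k$. Hence $k\perp k$ if and only if
$\Phi\circ k$ is pluriharmonic. Regarding $f$ as a germ at $0$ and $h$ as a germ
at $a$, we claim that for every $k$
\begin{equation}\label{transfer}
f\perp k\quad\Longrightarrow\quad h\perp k.
\end{equation}
Indeed, in coordinates $w$ centered at the base point of $k$, expand
\[
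D(x,\ov{k(w)})=\sum_{|\beta|\geq1}r_\beta(x)\,\bar w^\beta .
\]
By the chain rule, each $r_\beta$ is a finite linear combination of the
derivatives $\de_{\bar y}^\alpha D(x,\bar p)$ with $|\alpha|\geq1$.
Differentiation removes the logarithms in \eqref{phi}, so $r_\beta$ is a quotient
of polynomials in $x$ whose denominator has no zeros in $B$. If $f\perp k$, its
numerator vanishes on $f(U)$, hence on $V$, hence along $h$. This proves
\eqref{transfer}.

By hypothesis $f\perp f$, so \eqref{transfer} gives $h\perp f$. For $t$ near $a$,
the identity theorem then gives $D(h(t),\ov{f(w)})=0$ for all $w\in U$, which
proves (1). By symmetry $f\perp h$, and \eqref{transfer} now gives $h\perp h$,
which is (2).
\end{proof}

The first consequence is that the rational part of $\Phi$ cannot cancel against
the logarithmic part.

\begin{theor}\label{separation}
If $\Phi\circ f$ is pluriharmonic, then so is $R\circ f$.
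\end{theor}

\begin{proof}
Fix $q\in f(U)$ and apply Lemma \ref{curve}. The functions
\[
u=R(h,\bar q)-R(h,\bar p),\qquad v_j=\frac{R_j(h,\bar q)}{R_j(h,\bar p)}
\]
are meromorphic on $\Sigma$, and $v_j(a)\neq0,\infty$. By (1), the function
$u+\sum_jc_j\log v_j$ is constant near $a$. Therefore
\[
du=-\sum_j c_j\frac{dv_j}{v_j}
\]
near $a$, and hence on all of $\Sigma$. The right-hand side has at most simple
poles, whereas a pole of $u$ would be a pole of $du$ of order at least two. So $u$
has no poles and is constant. For $q=f(z)$, the equality $u(b)=u(a)$ reads
\[
R(f(z),\ov{f(z)})=R(f(z),\bar p)+R(p,\ov{f(z)})-R(p,\bar p).
\]
This holds for every $z\in U$, and the right-hand side is pluriharmonic.
\end{proof}

For the second consequence, consider a product of projective spaces
\begin{equation}\label{prod}
(\mP,\omega_\mP)=(\CP^{N_1},c_1\omega_{FS})\times\dots\times
(\CP^{N_s},c_s\omega_{FS}),\qquad c_j>0.
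\end{equation}
In affine coordinates it has the logarithmic potential
$\Psi_\mP=\sum_jc_j\log(1+\|x_j\|^2)$, where $x_j\in\C^{N_j}$.

\begin{theor}\label{complete}
Let $\W\subset\C^d$ be a domain with a complete \K\ metric whose form $\omega_\W$
has a logarithmic potential $\Psi_\W$. Then $\mP$ and $\W$ are not relatives.
\end{theor}

\begin{proof}
Otherwise there are a ball $U$ of positive dimension and holomorphic immersions
$f_1:U\to\mP$ and $f_2:U\to\W$ with $f_1^*\omega_\mP=f_2^*\omega_\W$. After
shrinking $U$, we may apply Lemma \ref{curve} to $f=(f_1,f_2)$ and to
$\Phi=\Psi_\mP-\Psi_\W$, defined on the product of an affine chart with $\W$.
Choose $q=f(z)$ with $f_2(z)\neq f_2(0)$. We obtain $h=(h_1,h_2)$ with $h_2$
nonconstant. Since $\Sigma$ is a Riemann surface, $h_1$ extends to a holomorphic
map $\Sigma\to\mP$.

The points of $\Sigma$ at which $h_2$ is finite and lies in $\W$ form an open set.
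Let $\Sigma_0$ be its connected component containing $a$. The identity
\begin{equation}\label{samemetric}
h_1^*\omega_\mP=h_2^*\omega_\W
\end{equation}
holds near $a$ by (2), and therefore on $\Sigma_0$ by real analyticity.

Suppose $\Sigma_0\neq\Sigma$. Then there is a smooth path
$\gamma:[0,1]\to\Sigma$ with $\gamma([0,1))\subset\Sigma_0$ and
$\gamma(1)\notin\Sigma_0$. The path $h_1\circ\gamma$ is smooth on $[0,1]$, so it
has finite length. By \eqref{samemetric}, so does $h_2\circ\gamma|_{[0,1)}$. As
$\W$ is complete, $h_2(\gamma(\tau))$ converges to a point of $\W$ when
$\tau\to1$. Thus $\gamma(1)$ is not a pole of $h_2$, and $h_2(\gamma(1))\in\W$.
This forces $\gamma(1)\in\Sigma_0$, contrary to the choice of $\gamma$.

Hence $\Sigma_0=\Sigma$. Then $h_2:\Sigma\to\C^d$ is holomorphic and nonconstant,
which is impossible because $\Sigma$ is compact.
\end{proof}

\section{The proofs of Theorem \ref{main1} and Theorem \ref{main2}}
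\label{secproofs}

To apply Section \ref{seccurves} we need two known facts about $\mc$ and $\W$, and
we include their proofs. The first is a form of the Borel--Weil embedding (see
\cite{Tak} for integral \K\ forms).

\begin{lem}\label{flag}
Every generalized flag manifold $(\mc,\omega_\mc)$ admits a holomorphic isometry
into a product $\mP$ of the form \eqref{prod}.
\end{lem}

\begin{proof}
The first Chern class of $\mc$ is positive \cite[Chapter 8]{Be}, so
$H^1(\mc,\mathcal O)=H^2(\mc,\mathcal O)=0$ by Kodaira's vanishing theorem. In
particular the \K\ cone is open in $H^2(\mc,\R)$, and $[\omega_\mc]$ is a positive
combination of rational \K\ classes. By Kodaira's embedding theorem, it is a
positive combination of the Chern classes of very ample line bundles
$L_1,\dots,L_s$. Let $\iota_j:\mc\to\CP^{N_j}$ be the embedding given by all the
sections of $L_j$.

The identity component $K$ of the group of holomorphic isometries of $\mc$ is
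compact and transitive. Since $H^1(\mc,\mathcal O)=0$, a line bundle is determined
by its Chern class, so $k^*L_j\cong L_j$ for all $k\in K$. Hence $K$ acts
projectively on $\CP^{N_j}$ and $\iota_j$ is equivariant. By compactness, this
action is unitary in suitable homogeneous coordinates. So, for suitable $c_j>0$,
the form $\omega_\mc-\sum_jc_j\iota_j^*\omega_{FS}$ is exact and $K$-invariant.
Write it as $i\de\deb u$. After averaging over $K$, the function $u$ is invariant,
hence constant. Thus $(\iota_1,\dots,\iota_s)$ is a holomorphic isometry.
\end{proof}

For a homogeneous bounded domain $(\W,g_\W)$ of dimension $d$, with base point
$x_0$, we use two classical structure results.
\begin{itemize}
\item[(a)] There are a split solvable Lie group $S$, acting simply transitively on
$\W$ by holomorphic isometries, and a global potential $\Psi_\W$ of $g_\W$, such
that $\chi(s)=\Psi_\W(sx_0)$ is a homomorphism $S\to\R$. The Lie algebra $\fs$ of
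$S$ is a normal $j$-algebra. (Dorfmeister \cite[Theorem 2(c) and
pp.~302--304]{Dor}; see also \cite[proof of Theorem 4]{DIL}.)
\item[(b)] The domain $\W$ can be realized as a Siegel domain in $\C^d$ on which
$S$ acts by affine maps. Their linear parts $\ell(s)$ are upper triangular in a
suitable real basis of $\C^d=\R^{2d}$, and $\ell(s)$ is unipotent only if
$s\in[S,S]$. (Piatetski-Shapiro \cite[Chapter 2, \S\S 3 and 5]{PS}.)
\end{itemize}
The properties of $\ell$ are read off from the standard model. There
$\fs=\mathfrak a\oplus[\fs,\fs]=\fs(0)\oplus\fs(\frac12)\oplus\fs(1)$ and
$\C^d=\fs(1)\oplus i\fs(1)\oplus\fs(\frac12)$. The linear parts are block
triangular, the diagonal blocks are given by the adjoint action of the split
solvable group $\exp\fs(0)$, and the weights of $\mathfrak a$ on $\fs(1)$ span
$\mathfrak a^*$.

A sharper version of the next lemma, due to Ishi, is stated in
\cite[Theorem 3.1]{LM2}. Our proof takes the principal minors familiar from the
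theory of power functions on cones \cite{Gin} and applies them to the metric
tensor.

\begin{lem}\label{domain}
In the realization {\rm(b)}, the potential $\Psi_\W$ is logarithmic.
\end{lem}

\begin{proof}
A basis of $\fs$ generates vector fields $Y_1,\dots,Y_{2d}$ which have affine
coefficients and form a frame on $\W$. Since $\Psi_\W(sx)=\chi(s)+\Psi_\W(x)$,
each $Y_k\Psi_\W$ is constant. By Cramer's rule the first derivatives of $\Psi_\W$
are rational. Hence so is the real $2d\times2d$ matrix $G(x)$ of $g_\W$, and its
leading principal minors $\Delta_1,\dots,\Delta_{2d}$ are positive rational
functions.

We compute $G$ in the basis of (b). By the Gram--Schmidt process we may assume
that $G(x_0)=I$. Invariance of the metric gives
$G(sx_0)=(\ell(s)^{-1})^T\ell(s)^{-1}$, so
\[
\Delta_k(sx_0)=\bigl(\ell(s)_{11}\cdots\ell(s)_{kk}\bigr)^{-2}.
\]
The entries $\ell(s)_{kk}$ are positive, since $S$ is connected. Therefore the
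functions $\chi_k(s)=\log\Delta_k(sx_0)$ are homomorphisms $S\to\R$ which vanish
simultaneously only when $\ell(s)$ is unipotent. Their common kernel thus lies in
$[S,S]\subset\ker\chi$. Passing to the Lie algebra, we see that
$\chi=\sum_k\gamma_k\chi_k$ for some $\gamma_k\in\R$. This says that
$\Psi_\W=\sum_k\gamma_k\log\Delta_k$.
\end{proof}

In both proofs below we compose with the map of Lemma \ref{flag}, which allows us
to replace $\mc$ by $\mP$, and we realize $\W$ as in (b).

\begin{proof}[Proof of Theorem \ref{main1}]
Let $\varphi:M\to\mP\times\W$ be a holomorphic isometry, and take coordinates
$z_1,\dots,z_n$ centered at an arbitrary point of $M$. Near $\varphi(0)$ the
target has coordinates $x\in\C^m$ in which the potential $\Psi=\Psi_\mP+\Psi_\W$
is logarithmic. Put $\psi=\Psi\circ\varphi$, and write $X=Z+\bar Z$ with $Z$
holomorphic. The \K\ form $\omega$ and the Ricci form $\rho$ of $g$ satisfy
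\[
\omega=i\de\deb\psi,\qquad L_X\omega=i\de\deb(X\psi),\qquad
\rho=-i\de\deb\log\det(\psi_{\mu\bar\nu}),
\]
where subscripts denote derivatives. Since $X$ preserves the complex structure,
\eqref{krs} is equivalent to $\rho=\lambda\omega+L_X\omega$. It therefore says
that
\begin{equation}\label{krslocal}
X\psi+\lambda\psi+\log\det(\psi_{\mu\bar\nu})\quad\text{is pluriharmonic.}
\end{equation}

We treat the derivatives of $\varphi$ as additional coordinates. Consider the
holomorphic map $f=(\varphi,Z\varphi,\de\varphi/\de z)$, with values in the space
of triples $(x,v,A)\in\C^m\times\C^m\times\C^{m\times n}$, and the real rational
functions
\[
R=2\operatorname{Re}\sum_k\Psi_k(x)\,v_k,\qquad
H=\det\Bigl(\sum_{k,l}\Psi_{k\bar l}(x)\,A_{k\mu}\ov{A_{l\nu}}\Bigr)_{\mu,\nu}.
\]
By the chain rule, $R\circ f=X\psi$ and $H\circ f=\det(\psi_{\mu\bar\nu})>0$. So
$\lambda\Psi+\log H$ is logarithmic near $f(0)$, and \eqref{krslocal} says that
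$(R+\lambda\Psi+\log H)\circ f$ is pluriharmonic. By Theorem \ref{separation},
$X\psi$ is pluriharmonic near $0$. Hence $L_X\omega=0$, so $L_Xg=0$ and
$\operatorname{Ric}_g=\lambda g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Suppose that the manifolds in one of the three pairs are relatives. Then there are
holomorphic maps from a ball $U$ of positive dimension to $\me$, $\mP$ and $\W$
with the following property: one of the pulled-back forms $\alpha_\me$,
$\alpha_\mP$, $\alpha_\W$ is positive definite and equals the sum of the other
two. In particular
\[
\alpha_\me\pm\alpha_\mP\pm\alpha_\W=0
\]
for a suitable choice of signs. In flat local coordinates, $\me$ has the rational
potential $R=\sum_k\pm|x_k|^2$. Shrink $U$ and apply Theorem \ref{separation} to
$\Phi=R\pm\Psi_\mP\pm\Psi_\W$, with $f$ the triple of the given maps. It gives
$\alpha_\me=0$.

In case (i) this is already a contradiction. In cases (ii) and (iii) it shows that
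$\alpha_\mP=\alpha_\W$ is positive definite, so $\mP$ and $\W$ are relatives. But
$g_\W$ is complete, being homogeneous, and it has a logarithmic potential by Lemma
\ref{domain}. This contradicts Theorem \ref{complete}.
\end{proof}

\end{document}
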